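# Frobenius splitting of Abhyankar valuation rings by breaking ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta proved that Abhyankar valuation rings of function fields over a perfect field of characteristic $p$ are Frobenius split. We give a short proof from the definition. Shrink the valuation ring until its value group is $\mathbb Z^n$, where $n$ is the transcendence degree. Elements whose values represent $\mathbb Z^n/p\mathbb Z^n$ then form a basis of $K$ over $K^p$, and the coefficient of $1$ is a splitting. A separate supplement extends the theorem to every ground field of characteristic $p$.

## 1. Introduction

Let $k$ be a field of characteristic $p>0$, and let $K/k$ be a finitely generated extension of transcendence degree $n$. Let $v$ be a valuation of $K$, trivial on $k$, with valuation ring $V$ and residue field $\kappa$. Put
$$r=\dim_{\mathbb Q}\bigl(\mathbb Q\otimes v(K^\times)\bigr),\qquad s=\operatorname{tr.deg}(\kappa/k).$$
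The valuation is *Abhyankar* if $r+s=n$. The ring $V$ is *Frobenius split* if there is a $V^p$-linear map $V\to V^p$ sending $1$ to $1$. Valuations are additive and of arbitrary rank, and $v(0)=\infty$.

**Theorem 1** (Datta [D, Theorem A]). *If $k$ is perfect and $v$ is Abhyankar, then $V$ is Frobenius split.*

### Previous proofs

The proof in the arXiv version of [D] uses the local monomialization theorem of Knaf and Kuhlmann [KK] to find a suitable regular center. It splits that center by Kunz's theorem, and then checks that the splitting extends to $V$. It also applies when $k$ is $F$-finite, meaning $[k:k^p]<\infty$, and $\kappa/k$ is separable. As I recall it, the journal version covers all $F$-finite $k$; I have worked from the arXiv text.

The simplest earlier route I know avoids monomialization. I regard it as known and take it as the benchmark. It has three ingredients.

1. The value group $\Gamma_v$ and the extension $\kappa/k$ are finitely generated [B, VI, §10.3, Corollary 1]. One proves this by computing the value group and residue field of a generalized Gauss valuation, and then bounding the ramification index and residue degree of a finite extension.
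2. Computing $[\Gamma_v:p\Gamma_v]$, $[\kappa:\kappa^p]$ and $[K:K^p]$ then shows that $K/K^p$ is defectless, that is, $[\Gamma_v:p\Gamma_v][\kappa:\kappa^p]=[K:K^p]$. See Datta and Smith [DS, proof of Theorem 5.1, and the correction].
3. A finite defectless extension with a unique extension of the valuation has a standard valuation basis containing $1$ (see [K, Lemma 2.12]). This basis consists of products of coset representatives with lifts of a residue field basis. Projection to the coefficient of $1$ splits $V$.

The work in ingredients 1 and 3 comes from *ties*. Several terms of a sum may have the same value, and one must pass to the residue field to prove that they do not cancel. Ties also account for much of the main computation in [D].

### What is new

We remove the ties at the outset, by passing to a valuation ring $W\subseteq V$ of rational rank $n$. A projection $\varphi$ with $\varphi(a)\in aW$ automatically preserves $V$, so nothing is lost.

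After this step, the nonzero terms of every sum we consider have distinct values. The proof therefore needs no cancellation analysis, no standard valuation basis lemma and no defect. It does not compute a residue field, prove one finitely generated, or find its degree over its $p$-th powers. Their place is taken by a lemma with a one-sentence proof, applied three times.

The only result of valuation theory that we quote is Chevalley's extension theorem [EP, §3.1]: *a valuation of a field extends to any larger field, with a possibly larger value group.*

The tools are classical. Step 1 below is a composition of valuations, and the final projection imitates the usual splitting of a monoid algebra, as does the one in [D]. The link between maximal rational rank and monoid algebras is used for another purpose in [DST]. The contribution here is the reduction of Theorem 1 to this case.

The complete proof of Theorem 1 is Section 2. Section 3 uses the same reduction to prove the following extension, which I have not seen stated for ground fields that are not $F$-finite.

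**Theorem 2.** *If $v$ is Abhyankar, then $V$ is Frobenius split, for any ground field $k$ of characteristic $p$.*

## 2. Proof of Theorem 1

**Lemma.** *Let $w$ be a valuation of $K$ and let $E\subseteq K$ be a subfield. Suppose the values of the elements $b_i\in K^\times$ lie in distinct cosets of $w(E^\times)$. Then*
$$w\Bigl(\sum c_ib_i\Bigr)=\min_i w(c_ib_i)$$
*for all finite sums with $c_i\in E$. In particular, the $b_i$ are linearly independent over $E$.*

*Proof.* The nonzero terms have distinct values. ∎

**Step 1. Shrink $V$ to obtain $n$ independent values.**

Choose $x_1,\dots,x_r\in K^\times$ with $\mathbb Z$-linearly independent $v$-values. Choose $y_1,\dots,y_s\in V^\times$ whose residues $\bar y_i$ form a transcendence basis of $\kappa/k$. Sending a nonzero polynomial to its lexicographically least exponent defines a $\mathbb Z^s$-valued valuation of $k(\bar y_1,\dots,\bar y_s)$. Extend it to a valuation $\mu$ of $\kappa$, and put
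$$W=\{a\in V:\mu(\bar a)\ge 0\}.$$
This ring contains $k$, the maximal ideal of $V$, and at least one of $a,a^{-1}$ for each $a\in V^\times$. So it is the ring of a valuation $w$ of $K$ that is trivial on $k$.

Suppose a Laurent monomial $x^\alpha y^\beta$ is a unit of $W$. Then it is a unit of $V$, so $\alpha=0$. Next $\mu(\bar y^\beta)=0$, so $\beta=0$. Hence the $r+s=n$ elements
$$(t_1,\dots,t_n)=(x_1,\dots,x_r,y_1,\dots,y_s)$$
have $\mathbb Z$-linearly independent $w$-values.

**Step 2. The group $\Gamma=w(K^\times)$ is isomorphic to $\mathbb Z^n$.**

Apply the Lemma with $E=k$ to the monomials in the $t_i$. It shows that the $t_i$ are algebraically independent, and that the field $F=k(t_1,\dots,t_n)$ has value group $w(F^\times)=\bigoplus_i\mathbb Z\,w(t_i)$. In particular, $K/F$ is finite.

The Lemma with $E=F$ gives $[\Gamma:w(F^\times)]\le[K:F]$. So the torsion-free abelian group $\Gamma$ contains $\mathbb Z^n$ with finite index, and therefore $\Gamma\cong\mathbb Z^n$.

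**Step 3. Take the coefficient of $1$.**

Frobenius gives $[K^p:F^p]=[K:F]$. Since $k$ is perfect, $F^p=k(t_1^p,\dots,t_n^p)$. Computing $[K:F^p]$ through $K^p$ and through $F$ therefore gives
$$[K:K^p]=[F:F^p]=p^n=[\Gamma:p\Gamma].$$
Choose $b_1=1,b_2,\dots,b_{p^n}\in K^\times$ whose values represent the cosets of $p\Gamma=w\bigl((K^p)^\times\bigr)$. By the Lemma with $E=K^p$, they are linearly independent over $K^p$, so they form a basis of $K$. Define
$$\varphi:K\to K^p,\qquad \varphi\Bigl(\sum c_jb_j\Bigr)=c_1\quad(c_j\in K^p).$$
This map is $K^p$-linear and $\varphi(1)=1$. The formula in the Lemma gives $w(\varphi(a))\ge w(a)$, that is,
$$\varphi(a)\in aW\subseteq aV\qquad\text{for all }a\in K.$$
Hence $\varphi(V)\subseteq V\cap K^p=V^p$, and $\varphi|_V$ is a Frobenius splitting. ∎

**Example.** On $\mathbb F_p(X,Y,Z)$, take the monomial valuation with $v(X)=v(Y)=1$ and $v(Z)=\pi$. It is treated in [D] by blowing up the origin. Here Step 1 breaks the tie between $X$ and $Y$: one may take
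$$w(X)=(1,0),\qquad w(Y)=(1,1),\qquad w(Z)=(\pi,0)$$
in $\mathbb R\times\mathbb Z$, ordered lexicographically. The monomials with all exponents in $\{0,\dots,p-1\}$ serve as the $b_j$.

## 3. Supplement: arbitrary ground fields

We now prove Theorem 2. Nothing in this section is needed for Theorem 1.

Steps 1 and 2 did not use that $k$ is perfect. Keep $w$, $W$, $F$ and $\Gamma\cong\mathbb Z^n$, and again choose $b_1=1,\dots,b_{p^n}$ whose values represent $\Gamma/p\Gamma$. When $k$ is imperfect, these elements no longer span $K$ over $K^p$, so we enlarge the family using units. Let $\ell\supseteq k$ be the residue field of $W$.

We use the following standard observation. Let $E\subseteq K$ be a subfield, and suppose the residues of $u_i\in W$ are linearly independent over the residue field of $w|_E$. Then, for finite sums,
$$w\Bigl(\sum c_iu_i\Bigr)=\min_i w(c_i)\qquad(c_i\in E).\tag{1}$$
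To see this, divide by a coefficient of least value and reduce to $\ell$.

The residue field of $w|_{K^p}$ is $\ell^p$. That of $w|_F$ is $k$, because an element of $F$ of value $0$ is a quotient of two polynomials with the same monomial of least value. So (1) gives
$$[\ell:k]\le[K:F]<\infty.$$

**Reduction to a spanning statement.** Let $U$ be a family in $W$ that contains $1$ and whose residues are linearly independent over $\ell^p$. Consider a finite sum
$$a=\sum_j\Bigl(\sum_{u\in U}c_{u,j}\,u\Bigr)b_j,\qquad c_{u,j}\in K^p.$$
By (1), the $j$-th inner sum has value $\min_u w(c_{u,j})$, which lies in $p\Gamma\cup\{\infty\}$. The nonzero outer terms therefore have distinct values, and
$$w(a)=\min_{u,j}w(c_{u,j}b_j)\le w(c_{1,1}).\tag{2}$$
In particular, the products $ub_j$ are linearly independent over $K^p$. If they span $K$, then $a\mapsto c_{1,1}$ splits $V$, exactly as in Step 3. It remains to choose $U$ so that they span.

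**The $F$-finite case.** Let $U$ lift a basis of $\ell/\ell^p$, with $1\in U$. The tower computation of Step 3, applied to $\ell/k$ and to $K/F$, gives
$$|U|=[\ell:\ell^p]=[k:k^p],\qquad [K:K^p]=[F:F^p]=p^n[k:k^p].$$
So the $ub_j$ form a basis.

**The general case.** We make the same count after absorbing all but a finite part of $k/k^p$. For a subset $P\subseteq k$, let $M(P)$ be the family of monomials in finitely many elements of $P$, with exponents in $\{0,\dots,p-1\}$. It contains $1$. By Zorn's lemma, choose $P$ maximal such that $M=M(P)$ is linearly independent over $\ell^p$. By (1), $M$ is also linearly independent over $K^p$.

For each $E\in\{k,\ell,F,K\}$, put $E'=E^p(P)\subseteq E$. Then $M$ is a basis of $E'$ over $E^p$. It follows that a basis of $\ell^p/k^p$ is also a basis of $\ell'/k'$, and a basis of $K^p/F^p$ is also a basis of $K'/F'$. Thus
$$[\ell':k']=[\ell:k],\qquad [K':F']=[K:F].\tag{3}$$

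An element of $k$ outside $\ell'$ would have degree $p$ over $\ell'$, and so could be added to $P$. Hence $k'\subseteq k\subseteq\ell'$, and $d=[k:k']$ is finite by (3). Since $F'=k'(t_1^p,\dots,t_n^p)$, the tower law and (3) give
$$[\ell:\ell']=[k:k']=d,\qquad [K:K']=[F:F']=dp^n.$$

Choose $z_1=1,z_2,\dots,z_d\in W$ lifting a basis of $\ell/\ell'$. Let $U$ be the family of products $mz_i$ with $m\in M$ and $1\le i\le d$. Its residues form a basis of $\ell/\ell^p$, so by (2) the elements $mz_ib_j$ are linearly independent over $K^p$.

Since $M$ is a basis of $K'/K^p$, the $dp^n$ elements $z_ib_j$ are linearly independent over $K'$. They therefore form a basis of $K/K'$. Hence the $mz_ib_j$ span $K$ over $K^p$, as required. ∎
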